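# Sharp homotopy stability for unitary groups of uniform Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any C\*-algebra with $\ell^\infty(X)\subset A\subset B(\ell^2X)$, and let $\mu$ be the least dimension of a nonzero representation of $A$. We prove that $U_d(A)\to U_\infty(A)$ is exactly $2d\mu$-connected. Hence every uniform Roe algebra is $K_1$-bijective. Moreover, $U_1(C_u^*(\Gamma))\to U_\infty(C_u^*(\Gamma))$ is a homotopy equivalence for every countably infinite group $\Gamma$, which Kato, Kishimoto and Tsutaya proved for $\Gamma=\mathbb Z^n$. The proof uses the Marcus–Spielman–Srivastava theorem in place of stable rank. We also determine the homotopy type for virtually polycyclic groups, and address two questions of Kato, Kishimoto and Tsutaya.

## 1. Introduction

Let $X$ be a metric space of bounded geometry, meaning that for each $R$ the closed balls $B(x,R)$ have uniformly bounded finite cardinality. We use three algebras.

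- The uniform Roe algebra $C_u^*(X)$ is the closure of the finite propagation operators on $\ell^2X$.
- The quasi-local algebra $C^*_{ql}(X)\supset C_u^*(X)$ consists of the operators $a$ with $\sup\{\|1_Ya1_Z\|:\operatorname{dist}(Y,Z)\ge R\}\to0$ as $R\to\infty$.
- The Roe algebra $C^*(X)$ is the closure of the finite propagation operators on $\ell^2X\otimes\ell^2\mathbb N$ with compact entries.

A rank-one projection on $\ell^2\mathbb N$ gives an inclusion $\iota:C_u^*(X)\to C^*(X)$. Countable groups carry proper left-invariant metrics, and $C^*(\Gamma)$ always denotes the Roe algebra.

Write $U_d(A)$ for the unitary group of $M_d(A)$, and put $U(A)=U_1(A)$ and $U_\infty(A)=\varinjlim U_d(A)$. For nonunital $A$, $U_d(A)$ is the kernel of $U_d(\tilde A)\to U_d(\mathbb C)$. These spaces have CW homotopy type, and our statements hold equally for $GL_d$. A map is *$k$-connected* if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

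### Previous results

Kato, Kishimoto and Tsutaya [KKT, Theorems 1.1–1.3] proved that $U_1\to U_\infty$ is a homotopy equivalence for $C_u^*(\mathbb Z^n)$ and $C^*(\mathbb Z^n)$. They determined the homotopy type of $U(C_u^*(\mathbb Z^n))$ for $n=1,2$. For general $\Gamma$ they asked [KKT, Question 7.1]:

1. Does $U_d(C_u^*(\Gamma))\to U_d(C^*(\Gamma))$ have a homotopy section?
2. Are the homotopy groups of its homotopy fibre rational vector spaces?

Fanning and Aktas [FA] have since computed $K_*(C_u^*(\mathbb Z^n))$ for all $n$. Manuilov and Troitsky [MT] gave conditions for the unitary group to be contractible. Elliott, Li, Niu and Zhang [ELNZ] proved strict comparison, a related regularity property, for $C_u^*(\Gamma)$ with $\Gamma$ amenable.

The general stability criteria do not cover these algebras. Rieffel's criterion [Ri], used in [KKT], requires finite stable rank. Jiang's criterion [J] requires $\mathcal Z$-stability, which fails because the compact operators form an ideal. For nonamenable $\Gamma$, the algebra $C_u^*(\Gamma)$ is properly infinite. But Ravnanger, Rørdam and Toyota [RRT] showed that proper infiniteness does not even imply injectivity of $\pi_0U(A)\to K_1(A)$.

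### New results

Call a C\*-algebra $A$ *admissible on a set $X$* if $\ell^\infty(X)\subset A\subset B(\ell^2X)$. Let $\mu(A)\in\{1,2,\dots,\infty\}$ be the least dimension of a nonzero representation of $A$.

**Theorem A.** *Let $A$ be admissible on a nonempty set, let $\mu=\mu(A)$, and let $d\ge1$.*

1. *If $\mu=\infty$, then $U_d(A)\to U_\infty(A)$ is a homotopy equivalence.*
2. *If $\mu<\infty$, this map is $2d\mu$-connected and is not $(2d\mu+1)$-connected.*

*In all cases $\pi_0U(A)\cong K_1(A)$ and $\pi_1U(A)\cong K_0(A)$.*

**Corollary B.** *Let $X$ have bounded geometry, and let $A$ be a C\*-algebra with $C_u^*(X)\subset A\subset C^*_{ql}(X)$. Then Theorem A applies with*
$$\mu(A)=\sup_R\ \min_{x\in X}|B(x,R)|.$$
*In particular, $U(A)\to U_\infty(A)$ is a homotopy equivalence for every countably infinite group, every infinite connected graph of bounded degree, and every expander.*

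No amenability, exactness or dimension hypothesis is needed. We then apply this to the homotopy type. Products of Eilenberg–MacLane spaces are weak products, and $K(V,0)$ is the discrete group $V$.

**Theorem C.** *Let $\Gamma$ be a countably infinite group that coarsely embeds in Hilbert space, and let $d\geq 1$. Consider $\iota:U_d(C_u^*(\Gamma))\to U_d(C^*(\Gamma))$. For $i\in\mathbb Z/2$, let $V_i$ be the kernel of $\iota_*$ on $K_i$.*

1. *The homotopy fibre of $\iota$ is a product of Eilenberg–MacLane spaces of rational vector spaces.*
2. *A homotopy section exists if and only if $\iota_*$ is surjective on K-theory. In that case, as infinite loop spaces,*
$$U_d(C_u^*(\Gamma))\simeq U_d(C^*(\Gamma))\times\prod_{j\ge0}K(V_{j+1},j).$$
3. *A section exists if some finite-index subgroup of $\Gamma$ is an $n$-dimensional Poincaré duality group with a finite classifying complex. In this case $U_d(C^*(\Gamma))\simeq\Omega^nU_\infty(\mathbb C)$.*
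4. *If $\Gamma$ is virtually polycyclic of Hirsch length $n\ge2$, then, with $\mathbb R$ regarded as a discrete group,*
$$U_d(C_u^*(\Gamma))\simeq\Omega^nU_\infty(\mathbb C)\times\prod_{j\ge0}K(\mathbb R,j).$$
5. *There is no homotopy section for the free group $F_2$, nor for the amenable group $BS(1,2)$.*

Thus the first question of [KKT] has a negative answer in general. The second has a positive answer for coarsely embeddable groups; we do not settle it for other groups. For $\mathbb Z^n$, the criterion in (2) is [KKT, Proposition 7.4], and the homotopy groups in (4) already follow from [KKT] and [FA].

Sections 2–6 prove Theorem A and Corollary B. Their only deep input is [MSS]. Section 7 proves Theorem C.

## 2. Consequences of the Marcus–Spielman–Srivastava theorem

Write $[m]=\{1,\dots,m\}$. Let $E:B(\ell^2X)\to\ell^\infty(X)=C(\beta X)$ be the diagonal expectation. We use two results of [MSS].

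**(MSS1)** [MSS, Theorem 1.4]. Let $y_1,\dots,y_r$ be independent, finitely supported random vectors in a finite-dimensional Hilbert space. Suppose $\sum\mathbb E\,y_iy_i^*=1$ and $\mathbb E\|y_i\|^2\le\varepsilon$ for all $i$. Then $\|\sum y_iy_i^*\|\le(1+\sqrt\varepsilon)^2$ with positive probability.

**(MSS2)** (Anderson paving.) For $a\in B(\ell^2X)$ and $\varepsilon>0$, there is a finite partition $X=\bigsqcup X_l$ with $\|1_{X_l}(a-E(a))1_{X_l}\|\le\varepsilon$ for all $l$.

In [MSS], paving is proved for self-adjoint matrices, with a number of pieces independent of the dimension. The form above follows by compactness and by taking real and imaginary parts.

The next two lemmas are of a known type; compare Akemann–Weaver [AW] and the selector theorems of Bownik–Londner [BL] and Bownik [Bo]. We prove the forms that we need.

**Lemma 2.1.** *Let $\beta,\delta>0$. Let $(v_{i,a})_{i\in I,a\in[m]}$ be vectors in a Hilbert space with $\|v_{i,a}\|^2\le\delta$ and $B:=\sum v_{i,a}v_{i,a}^*\le\beta$. Then some $\sigma:I\to[m]$ satisfies*
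$$\sum_i v_{i,\sigma(i)}v_{i,\sigma(i)}^*\le B/m+\delta+2\sqrt{\beta\delta/m}.$$

*Proof.* First let $I$ be finite, and work in the span of the vectors. Choose the $\sigma(i)$ independently and uniformly. Put $y_i=\sqrt{m/\beta}\,v_{i,\sigma(i)}$ and $\varepsilon=m\delta/\beta$. Then $\sum\mathbb E\,y_iy_i^*=B/\beta$.

Write $1-B/\beta$ as a finite sum of operators $yy^*$ with $\|y\|^2\le\varepsilon$, and add these $y$ as deterministic vectors. By (MSS1), for some $\sigma$,
$$\sum_i y_iy_i^*\le B/\beta+2\sqrt\varepsilon+\varepsilon.$$
Multiplying by $\beta/m$ gives the claim.

For general $I$ and finite $I_0\subset I$, consider the set of $\sigma\in[m]^I$ for which the partial sum over $I_0$ satisfies the stated bound. These sets are closed and nonempty, and they decrease as $I_0$ grows. By compactness they have a common point. ∎

**Lemma 2.2.**

(a) *Let $Z$ be a self-adjoint operator on $\ell^2(I\times[m^2])$ with zero diagonal. Then there is $\sigma:I\to[m^2]$ such that the compression of $Z$ to the coordinates $(i,\sigma(i))$ has norm at most $5\|Z\|/\sqrt m$.*

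(b) *Let $b\ge0$ act on $\ell^2T$, with $b^2\le\beta$ and $E(b^2)\le\delta$. Then some $w:T\to\{\pm1\}$ satisfies $\|bwb\|\le2\delta+2\sqrt{2\beta\delta}$.*

*Proof.* (a) Let $Y$ be a self-adjoint contraction on $\ell^2(J\times[m])$ with zero diagonal. Apply Lemma 2.1 to the columns of $(1+Y)^{1/2}$, with $\delta=1$ and $\beta=2$. The projection $P$ onto the selected coordinates satisfies
$$\|P(1+Y)P\|=\|(1+Y)^{1/2}P(1+Y)^{1/2}\|\le \frac2m+1+2\sqrt{\frac2m}.$$
Hence $PYP\le(5/\sqrt m)P$.

We may assume $\|Z\|=1$. Apply this first to $Y=Z$, with $J=I\times[m]$. The resulting compression acts on a copy of $\ell^2(I\times[m])$. Apply the same statement to its negative, with $J=I$.

(b) Let $b_x$ be the column of $b$ indexed by $x$. Apply Lemma 2.1 to $v_{x,1}=(b_x,0)$ and $v_{x,2}=(0,b_x)$. This gives a partition $T=T_1\sqcup T_2$ with
$$b1_{T_a}b\le b^2/2+\delta+\sqrt{2\beta\delta}\qquad(a=1,2).$$
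Take $w=1_{T_1}-1_{T_2}$. Then $bwb=2b1_{T_1}b-b^2$ and $-bwb=2b1_{T_2}b-b^2$, and the bound follows. ∎

For an ultrafilter $\omega\in\beta X$, put $\varphi_\omega(a)=E(a)(\omega)$. In (MSS2), take the piece belonging to $\omega$ and shrink it so that $E(a)$ is nearly constant on it. This shows that, for every $a$ and $\varepsilon>0$, some $S\in\omega$ satisfies
$$\|1_Sa1_S-\varphi_\omega(a)1_S\|<\varepsilon.\tag{2.1}$$

## 3. Stiefel spaces

For a projection $p$ in a unital C\*-algebra $A$, put
$$O(A,p)=\{up:u\in U(A)\},\qquad L(A,p)=\{v\in Ap: v^*v\text{ is invertible in }pAp\}.$$
If $A\subset B(H)$, then $L(A,p)$ consists of the elements of $Ap$ that are bounded below on $pH$. A nonempty space is *$k$-connected* if every map into it from a sphere $\mathbb S^j$, $0\le j\le k$, is homotopic to a constant map.

The following facts are standard.

**Lemma 3.1.** *Put $q=1-p$.*

(a) *The space $O(A,p)$ is open and closed in $\{v\in A:v^*v=p\}$. The map $U(A)\to O(A,p)$ is a fibre bundle with fibre $U(qAq)$. Hence $O(A,p)$ is $k$-connected if and only if the map $U(qAq)\to U(A)$, $u\mapsto u+p$, is $k$-connected.*

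(b) *A map $\mathbb S^j\to O(A,p)$ that is null-homotopic in $L(A,p)$ is null-homotopic in $O(A,p)$.*

(c) *For a projection $p'\le p$, the map $O(A,p)\to O(A,p')$, $v\mapsto vp'$, is a fibre bundle with fibre $O((1-p')A(1-p'),\,p-p')$.*

*Proof.* Suppose $v^*v=v'^*v'=p$ and $v'$ is close to $v$. Then
$$x=v'v^*+(1-v'v'^*)(1-vv^*)$$
is close to $1$. It satisfies $xv=v'$ and $x^*v'=v$, so the unitary $x|x|^{-1}$ carries $v$ to $v'$. This unitary depends continuously on $v'$. Thus all $U(A)$-orbits are open and the orbit maps have local sections. This proves (a). It also proves (c), since that map is $U(A)$-equivariant.

For (b), apply the retraction $v\mapsto v(v^*v)^{-1/2}$ to a null-homotopy. The result stays in the open and closed subset $O(A,p)$. ∎

An *$n$-frame from $p$ to $q$* is a family $s_1,\dots,s_n\in qAp$ with $s_i^*s_i=p$ and $s_i^*s_l=0$ for $i\ne l$.

## 4. A stable range independent of the algebra

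**Proposition 4.1.** *Let $k\ge0$, and put $D=3^{k+1}$, $m=100D^2$ and $N=m^2$. Let $A$ be admissible on $X$, let $S\subset X$, and put $p=1_S$. If there is an $N$-frame $s_1,\dots,s_N$ from $p$ to $1-p$, then $O(A,p)$ is $k$-connected.*

*Proof.* Let $0\le j\le k$, let $Q=[0,1]^{j+1}$, and let $V:\partial Q\to O(A,p)$ be continuous. We construct a map $W:Q\to L(A,p)$ that is almost orthogonal to $V$ on $\partial Q$.

**The grid.** Choose an integer $M$ such that $\|V(z)-V(z')\|\le2^{-k-3}$ whenever $|z-z'|_\infty\le1/M$. Let $\Lambda=Q\cap(\frac1M\mathbb Z)^{j+1}$. Call $\lambda,\lambda'\in\Lambda$ *adjacent* if $|\lambda-\lambda'|_\infty=1/M$. Each grid point has fewer than $D$ neighbours.

The functions
$$\psi_\lambda(z)=\prod_i\max(0,1-M|z_i-\lambda_i|)$$
form a partition of unity on $Q$. At any $z$, at most $2^{k+1}$ of them are nonzero. The corresponding grid points are pairwise adjacent and lie within $1/M$ of $z$. If $z\in\partial Q$, they all lie in $\partial Q$.

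For $\lambda\in\Lambda\cap\partial Q$, choose $u_\lambda\in U(A)$ with $u_\lambda p=V(\lambda)$. For the other grid points put $u_\lambda=1$.

**One simultaneous selection.** Define isometries
$$R_\lambda:\ell^2(S\times[N])\to\ell^2X,\qquad R_\lambda\delta_{(x,a)}=u_\lambda s_a\delta_x.$$
Let $Z$ be the operator on $\ell^2(\Lambda\times S\times[N])$ whose $(\lambda,\lambda')$ block is $R_\lambda^*R_{\lambda'}$ if $\lambda,\lambda'$ are adjacent, and $0$ otherwise. It is self-adjoint and has zero diagonal. Each block row contains at most $D$ nonzero blocks, all contractions, so $\|Z\|\le D$.

By Lemma 2.2(a), there is $\sigma:\Lambda\times S\to[N]$ for which the compression of $Z$ has norm at most $5D/\sqrt m=1/2$. Put
$$W_\lambda=u_\lambda\sum_{a=1}^Ns_a1_{\{x\in S:\,\sigma(\lambda,x)=a\}},\qquad W(z)=\sum_\lambda\sqrt{\psi_\lambda(z)}\,W_\lambda.$$
These elements lie in $Ap$ because $\ell^\infty(X)\subset A$. Also $W_\lambda^*W_\lambda=p$.

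**Estimates.** Let $\xi\in\ell^2S$ be a unit vector. The vector
$$\eta=\sum_{\lambda,x}\sqrt{\psi_\lambda(z)}\,\xi(x)\,\delta_{(\lambda,x,\sigma(\lambda,x))}$$
has norm one and is supported on the selected coordinates. The grid points that occur in it are pairwise adjacent, so
$$\|W(z)\xi\|^2=1+\langle Z\eta,\eta\rangle\ge1/2.$$
Thus $W$ maps the whole cube $Q$ into $L(A,p)$.

For $\lambda\in\Lambda\cap\partial Q$ we have $V(\lambda)^*W_\lambda=0$, because $ps_a=0$. Hence, for $z\in\partial Q$,
$$\|V(z)^*W(z)\|\le\sum_{\lambda:\,\psi_\lambda(z)>0}\|V(z)-V(\lambda)\|\le1/4.$$
For $0\le\theta\le\pi/2$ it follows that
$$\|(\cos\theta\,V(z)+\sin\theta\,W(z))\xi\|^2\ge\tfrac12-\tfrac14.$$
So $V$ is homotopic in $L(A,p)$ to $W|_{\partial Q}$, which extends over $Q$. Lemma 3.1(b) finishes the proof. ∎

## 5. The sharp range

We now lower the required frame length from $N$ to $k/2$, by descending induction.

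Let $A$ be admissible on $X$. For $S\subset X$, write $\bar S=\{\omega\in\beta X:S\in\omega\}$. This is a clopen set, and $C(\bar S)=\ell^\infty(S)$. Let $(H_\omega,\pi_\omega,\xi_\omega)$ be the GNS triple of $\varphi_\omega|_A$. For $f\in\ell^\infty(X)$ we have $\pi_\omega(f)\xi_\omega=f(\omega)\xi_\omega$. For a projection $q\in A$, put
$$\operatorname{rk}_\omega(q)=\dim\pi_\omega(q)H_\omega.$$

**Lemma 5.1.** *We have $\operatorname{rk}_\omega(q)\ge n$ if and only if there is an $n$-frame from $1_S$ to $q$ for some $S\in\omega$. In particular, the set $\{\omega:\operatorname{rk}_\omega(q)\ge n\}$ is open.*

*Proof.* Given such a frame, the vectors $\pi_\omega(s_i)\xi_\omega$ are orthonormal and lie in $\pi_\omega(q)H_\omega$.

Conversely, $\pi_\omega(qA)\xi_\omega$ is dense in $\pi_\omega(q)H_\omega$. So there are $a_1,\dots,a_n\in qA$ with $\varphi_\omega(a_i^*a_l)=\delta_{il}$. By (2.1), for some $S\in\omega$ the row $y=(a_11_S,\dots,a_n1_S)$ has $y^*y$ invertible in $M_n(1_SA1_S)$. The entries of $y(y^*y)^{-1/2}$ form a frame. ∎

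Fix $k\ge0$. For $n\ge1$, consider the following statement.

> $(P_n)$: Whenever $A$ is admissible on $X$, $S\subset X$, and there is an $n$-frame from $1_S$ to $1-1_S$, the space $O(A,1_S)$ is $k$-connected.

By Proposition 4.1, $(P_n)$ holds for all large $n$.

**Lemma 5.2.** *Assume $(P_n)$. Let $A$ be admissible on $X$, let $S\subset X$, and let $q\in\ell^\infty(X)$ be a projection with $q1_S=0$. Put $e=q+1_S$. If $\operatorname{rk}_\omega(q)\ge n$ for all $\omega\in\bar S$, then $U(qAq)\to U(eAe)$ is $k$-connected. Equivalently, $O(eAe,1_S)$ is $k$-connected.*

*Proof.* A frame from $1_Y$ restricts to a frame from $1_{Y'}$ for any $Y'\subset Y$. So Lemma 5.1 and compactness of $\bar S$ give a finite partition $S=S_1\sqcup\dots\sqcup S_r$, with an $n$-frame from each $1_{S_l}$ to $q$.

Put $e_l=q+1_{S_1}+\dots+1_{S_l}$. The corner $e_lAe_l$ is admissible on the support of $e_l$, and it contains the $l$-th frame. By $(P_n)$ and Lemma 3.1(a), the map $U(e_{l-1}Ae_{l-1})\to U(e_lAe_l)$ is $k$-connected. Compose these maps. ∎

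**Proposition 5.3.** *If $n\ge1$ and $2n\ge k$, then $(P_{n+1})$ implies $(P_n)$. Hence $(P_n)$ holds for all such $n$.*

*Proof.* Let $p=1_S$ and $q=1-p$. Let $s_1,\dots,s_n$ be a frame from $p$ to $q$, and put $s_0=p$. By Lemma 5.1, $\operatorname{rk}_\omega(q)\ge n$ on $\bar S$, and the set
$$\Omega=\{\omega\in\bar S:\operatorname{rk}_\omega(q)=n\}$$
is closed.

The frame gives $n\operatorname{rk}_\omega(p)\le\operatorname{rk}_\omega(q)$. So for $\omega\in\Omega$,
$$\pi_\omega(p)H_\omega=\mathbb C\xi_\omega,\quad\text{and}\quad(\pi_\omega(s_i)\xi_\omega)_{i=0}^n\text{ is an orthonormal basis of }H_\omega.\tag{5.1}$$

Let $V:\mathbb S^j\to O(A,p)$ be continuous, with $0\le j\le k$. We show that $V$ is null-homotopic.

**Step 1: after a homotopy, $\pi_\omega(V(z)-p)=0$ for all $z$ and all $\omega\in\Omega$.**

Put $f(z)=(E(s_i^*V(z)))_{i=0}^n\in C(\bar S,\mathbb C^{n+1})$. For $\omega\in\Omega$, $f(z)(\omega)$ is the coordinate vector of the unit vector $\pi_\omega(V(z))\xi_\omega$ in the basis (5.1). By compactness, $\Omega$ has a clopen neighbourhood in $\bar S$ on which no $f(z)$ vanishes. Define $F(z)$ to be $f(z)/|f(z)|$ on this neighbourhood and $\mathbf e_0=(1,0,\dots,0)$ elsewhere. This gives a continuous map
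$$F:\mathbb S^j\to C(\bar S,\mathbb S^{2n+1}).$$

We claim that $F$ is homotopic to the constant map $\mathbf e_0$. The adjoint map $\bar S\to C(\mathbb S^j,\mathbb S^{2n+1})$ has compact, totally disconnected domain. It is therefore uniformly close, and hence homotopic, to a locally constant map. Each of the finitely many values of that map is homotopic to $\mathbf e_0$, because $j\le2n$. This proves the claim.

Lift this homotopy using Lemma 3.1(a) for the algebra $M_{n+1}(\ell^\infty(S))$. We obtain a map $g:\mathbb S^j\to U_{n+1}(\ell^\infty(S))$, homotopic to the constant map $1$, with $g(z)\mathbf e_0=F(z)$. Put
$$G(z)=\sum_{i,l=0}^ns_ig_{il}(z)s_l^*+1-\sum_{i=0}^ns_is_i^*\ \in U(A).$$
Then $G$ is homotopic to $1$, and $\pi_\omega(G(z))\xi_\omega=\pi_\omega(V(z))\xi_\omega$ for $\omega\in\Omega$.

Replace $V$ by the homotopic map $G^*V$, and put $r(z)=V(z)-p\in Ap$. For $\omega\in\Omega$ we now have $\pi_\omega(r(z))\xi_\omega=0$. By (5.1), this gives $\pi_\omega(r(z))=0$.

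**Step 2: there is $T\subset S$ with $\Omega\subset\bar T$ such that $V1_T$ is null-homotopic in $O(A,1_T)$.**

Choose finitely many points $z_l$ such that every $V(z)$ is within $1/4$ of some $V(z_l)$. Put $r_l=r(z_l)$ and
$$h=\sum_l\big(4r_l^*r_l+s_1^*r_lr_l^*s_1\big)\in pAp.$$
By Step 1, $E(h)$ vanishes on $\Omega$. Choose $\delta>0$ with $2\delta+2\sqrt{2(\|h\|+1)\delta}\le1/4$, and set
$$T=\{x\in S:E(h)(x)<\delta\},\qquad b=(1_Th1_T)^{1/2}.$$
Then $\Omega\subset\bar T$. Lemma 2.2(b) gives $w:T\to\{\pm1\}$ with $\|bwb\|\le1/4$. Put
$$c=s_1wb\in A1_T.$$

We have $pc=0$. By the definition of $h$, every $\xi\in\ell^2T$ satisfies
$$\|c\xi\|=\|b\xi\|\ge2\|r_l\xi\|,\qquad\|r_l^*s_1\xi\|\le\|b\xi\|.$$
Applying the second inequality to the vectors $wb\xi$ gives
$$\|V(z_l)^*c\|=\|r_l^*s_1wb\|\le\|bwb\|\le1/4.$$
Hence, for unit vectors $\xi\in\ell^2T$ and $t\in[0,1]$,
$$\|(V(z_l)+tc)\xi\|\ge\|\xi+tV(z_l)^*c\xi\|\ge\tfrac34,$$
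$$\|(p+c+tr_l)\xi\|\ge\sqrt{1+\|c\xi\|^2}-\tfrac12\|c\xi\|\ge\tfrac12.$$
For an arbitrary $z$ in place of $z_l$, these lower bounds drop by at most $1/4$. So the two straight-line homotopies
$$V(z)1_T\ \rightsquigarrow\ V(z)1_T+c=1_T+c+r(z)1_T\ \rightsquigarrow\ 1_T+c$$
stay in $L(A,1_T)$. The last map is constant in $z$, so Lemma 3.1(b) completes Step 2.

**Step 3: conclusion.**

By Step 2 and homotopy lifting, $V$ is homotopic to a map into a single fibre of $O(A,p)\to O(A,1_T)$. By Lemma 3.1(c), this fibre is homeomorphic to $O(eAe,1_{S\setminus T})$, where $e=q+1_{S\setminus T}$.

The set $\overline{S\setminus T}$ is disjoint from $\Omega$, so $\operatorname{rk}_\omega(q)\ge n+1$ on it. By $(P_{n+1})$ and Lemma 5.2, the fibre is $k$-connected. Hence $V$ is null-homotopic. ∎

## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** *Connectivity.* The algebra $M_{d+1}(A)$ is admissible on $X\times[d+1]$. Let $S=X\times\{d+1\}$ and $q=1-1_S$. Every unital representation of $M_{d+1}(A)$ is the matrix amplification of a representation of $A$. Hence $\operatorname{rk}_\omega(q)\ge d\mu$ for every $\omega$.

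Let $n$ be any positive integer with $n\le d\mu$, and take $k=2n$. Proposition 5.3 and Lemma 5.2 show that $U_d(A)\to U_{d+1}(A)$ is $2n$-connected. The same applies to all later stabilization maps, so $U_d(A)\to U_\infty(A)$ is $2n$-connected. This proves the connectivity statement in (2). With Whitehead's theorem, it also proves (1).

*Sharpness.* Let $\mu<\infty$, and let $\rho:A\to M_\mu(\mathbb C)$ be a nonzero representation. It is irreducible by minimality of $\mu$. Choose a common unit eigenvector $\xi$ of $\rho(\ell^\infty(X))$, and let $\omega\in\beta X$ be its character. Since $\rho(1_S)\xi=\xi$ for all $S\in\omega$, (2.1) gives $\langle\rho(a)\xi,\xi\rangle=\varphi_\omega(a)$. Thus $\rho\cong\pi_\omega$.

Lemma 5.1 now gives a $\mu$-frame $(s_i)$ from some $1_S$, with $S\in\omega$, to $1$. The matrix units $s_is_l^*$ define a homomorphism $\theta:M_\mu(\mathbb C)\to A$. The composite $\rho\theta$ is nonzero, so it is an automorphism, and we may assume it is the identity.

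The maps $u\mapsto1+\theta(u-1)$ and $\rho$ exhibit the pair $(U_\infty(\mathbb C),U_{d\mu}(\mathbb C))$ as a retract of $(U_\infty(A),U_d(A))$. Since
$$\pi_{2d\mu+1}\big(U_\infty(\mathbb C),U_{d\mu}(\mathbb C)\big)\cong\mathbb Z,$$
the map $U_d(A)\to U_\infty(A)$ is not $(2d\mu+1)$-connected. ∎

For Corollary B we use an elementary observation.

$(\ast)$ *If $A$ unitally contains a product $\prod_iM_{m_i}(\mathbb C)$ with all $m_i\ge n$, then $\mu(A)\ge n$.*

Indeed, each $m_i$ is a sum of integers in $[n,2n-1]$. So there is a unital homomorphism $M_n\oplus\dots\oplus M_{2n-1}\to A$.

**Proof of Corollary B.** Suppose every $R$-ball has at least $n$ points. Take a maximal disjoint family of $R$-balls, and attach each remaining point to a ball whose centre is within $2R$ of it. This partitions $X$ into uniformly bounded sets, each with at least $n$ points. All block-diagonal operators for this partition lie in $C_u^*(X)$. By $(\ast)$, $\mu(A)\ge n$.

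Conversely, suppose the supremum is a finite number $m$, attained at $R$. For each $l\in\mathbb N$, choose $x_l$ with $|B(x_l,R+l)|=m$. Then $F_l=B(x_l,R)$ equals $B(x_l,R+l)$, so it is at distance at least $l$ from its complement. Thus $\|[a,1_{F_l}]\|\to0$ for every $a\in C^*_{ql}(X)$. Identify each $\ell^2F_l$ with $\mathbb C^m$. The limit of $1_{F_l}a1_{F_l}$ along a free ultrafilter is then a unital homomorphism $A\to M_m(\mathbb C)$. ∎

The statement of [KKT] about Roe algebras also extends.

**Corollary 6.1.** *For every countably infinite group $\Gamma$, the map $U_d(C^*(\Gamma))\to U_\infty(C^*(\Gamma))$ is a homotopy equivalence.*

*Proof.* Consider the projections $P=\bigoplus_{x\in\Gamma}P_x$ with each $P_x$ of finite nonzero rank. They form an increasing approximate unit of $C^*(\Gamma)$. This is because a finite propagation element has boundedly many nonzero entries in each row and column, all of them compact.

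After choosing bases of the ranges of the $P_x$, each corner $PC^*(\Gamma)P$ is admissible. The partitions used above and $(\ast)$ show that it has $\mu=\infty$. Apply Theorem A to these corners. The result follows because the functors $B\mapsto\pi_jU_d(B)=\pi_0U_d(C_0(\mathbb R^j,B))$ commute with C\*-inductive limits. ∎

## 7. Proof of Theorem C

Put $D_u=\ell^\infty(\Gamma)$ and $D=\ell^\infty(\Gamma,\mathcal K)$, with $\Gamma$ acting by right translation. The inclusion $\iota$ is the reduced crossed product of $D_u\to D$. We have
$$K_0(D_u)=\ell^\infty(\Gamma,\mathbb Z),\qquad K_0(D)=\mathbb Z^\Gamma,\qquad K_1(D_u)=K_1(D)=0;$$
see [KKT, §§2, 6, 7]. By Corollaries B and 6.1, we may replace $U_d$ by $U_\infty$ throughout.

We use three standard results about the Baum–Connes assembly map $K_*^{\rm top}(\Gamma;B)\to K_*(B\rtimes_r\Gamma)$, for separable $\Gamma$-algebras $B$.

**(BC1)** If $\Gamma$ coarsely embeds in Hilbert space, there is a separable unital invariant subalgebra $C(Y)\subset\ell^\infty(\Gamma)$ such that assembly is bijective for every separable $\Gamma$-$C(Y)$-algebra $B$.

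To recall why, let $f$ be a coarse embedding, and let $C(Y)$ be generated by $1$ and the translates of the bounded functions $x\mapsto\|f(x)-f(xg)\|^2$. These define a proper conditionally negative definite function on the groupoid $Y\rtimes\Gamma$, as in [STY]. Tu's theorem [Tu] gives the Baum–Connes conjecture with coefficients for this groupoid, and [CEO1] identifies its assembly map with that of $\Gamma$.

**(BC2)** If $K_*(B\rtimes F)=0$ for all finite subgroups $F\le\Gamma$, then $K_*^{\rm top}(\Gamma;B)=0$ [CEO2, MN].

**(BC3)** If $\Gamma$ has a finite classifying complex, the skeletal filtration gives a spectral sequence, natural in $B$,
$$E^2_{pq}=H_p(\Gamma;K_q(B))\Rightarrow K^{\rm top}_{p+q}(\Gamma;B)$$
[Ka, §6]. For $B=\mathbb C$ it is the Atiyah–Hirzebruch spectral sequence for K-homology, which degenerates rationally.

By (BC1) and direct limits over separable subalgebras, the spectral sequences for $D_u$ and $D$ converge to $K_*(C_u^*(\Gamma))$ and $K_*(C^*(\Gamma))$.

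**Proof of (1).** Let $C$ be the mapping cone of $D_u\to D$. Then $C\rtimes_r\Gamma$ is the mapping cone of $\iota$, and $\ell^\infty(\Gamma)$ acts centrally on $C$.

Let $F\le\Gamma$ be finite, and put $I=\Gamma/F$. Since $F$ acts freely on $\Gamma$, the algebra $C\rtimes F$ is a matrix algebra over the mapping cone of $\ell^\infty(I)\to\ell^\infty(I,\mathcal K)$. Its K-groups are therefore
$$0\qquad\text{and}\qquad\mathbb Z^I/\ell^\infty(I,\mathbb Z).$$
The second group is torsion-free, since a function with a bounded nonzero multiple is bounded. It is divisible, by division with remainder.

Fix $m\ge2$ and put $B=C\otimes\mathcal O_{m+1}$, where $\Gamma$ acts trivially on the Cuntz algebra. By the Künneth formula, $K_*(B\rtimes F)=0$ for all finite $F$.

Every separable subalgebra of $B$ lies in a separable $\Gamma$-$C(Y)$-subalgebra $B'$ with the same vanishing property. To find $B'$, enlarge the subalgebra repeatedly. At each stage, kill the countably many K-theory classes of its crossed products by the countably many finite subgroups, and close up under $\Gamma$ and $C(Y)$. Then take the closure of the union.

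By (BC1) and (BC2), $K_*(B'\rtimes_r\Gamma)=0$. Passing to the limit gives
$$K_*\big((C\rtimes_r\Gamma)\otimes\mathcal O_{m+1}\big)=0.$$
So multiplication by every $m\ge2$ is bijective on $K_*(C\rtimes_r\Gamma)$, and these groups are rational vector spaces.

Let $\mathbf K$ denote the K-theory spectrum, so that $U_\infty\simeq\Omega^{\infty+1}\mathbf K$ naturally. We have shown that the fibre $\mathbf F$ in
$$\mathbf F\to\mathbf K(C_u^*(\Gamma))\to\mathbf K(C^*(\Gamma))\xrightarrow{\ \partial\ }\Sigma\mathbf F$$
is a rational spectrum. A rational spectrum splits into Eilenberg–MacLane spectra, which proves (1).

**Proof of (2).** A homotopy section forces surjectivity on $\pi_0=K_1$ and $\pi_1=K_0$. Conversely, if $\iota_*$ is surjective, then $\partial$ vanishes on homotopy groups. Maps into a rational spectrum are detected on homotopy groups, so $\partial$ is null. Hence
$$\mathbf K(C_u^*(\Gamma))\simeq\mathbf K(C^*(\Gamma))\vee\mathbf F,\qquad\pi_i\mathbf F=V_i,$$
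with $\iota$ corresponding to the projection. Apply $\Omega^{\infty+1}$.

**Proof of (3).** If $\Gamma_0\le\Gamma$ has finite index, the inclusion $\iota$ for $\Gamma$ is a matrix amplification of that for $\Gamma_0$. So we may assume that $\Gamma$ itself is an orientable Poincaré duality group with a finite classifying complex.

By duality and Shapiro's lemma, $H_p(\Gamma;\mathbb Z^\Gamma)\cong H^{n-p}(\Gamma;\mathbb Z^\Gamma)$ is $\mathbb Z$ for $p=n$ and $0$ otherwise. By (BC3),
$$K_n(C^*(\Gamma))\cong\mathbb Z,\qquad K_{n+1}(C^*(\Gamma))=0.$$
A generator gives an equivalence of $KU$-modules $\Sigma^nKU\simeq\mathbf K(C^*(\Gamma))$. Hence $U_\infty(C^*(\Gamma))\simeq\Omega^nU_\infty(\mathbb C)$.

The inclusion of the constants $\mathbb Z\to\mathbb Z^\Gamma$ is an isomorphism on $H_n\cong H^0$. In the spectral sequence for $B=\mathbb C$, a nonzero multiple of the fundamental class survives. Naturality for $\mathbb C\to D_u\to D$ shows that $\iota_*$ has nonzero image in $K_n(C^*(\Gamma))$.

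Thus the cokernel of $\iota_*$ is finite. By the proof of (1), it embeds in a rational vector space, so it is zero. Now apply (2).

**Proof of (4).** After passing to finite index, we may assume that $\Gamma$ is poly-$\mathbb Z$. It is then an $n$-dimensional Poincaré duality group with a finite classifying complex, so (3) applies.

It remains to show that $V_0$ and $V_1$ have dimension $\mathfrak c=2^{\aleph_0}$ over $\mathbb Q$. The algebra $C_u^*(\Gamma)$ has cardinality $\mathfrak c$, and $K_*(C^*(\Gamma))$ is countable. So it suffices to find $\mathfrak c$ elements in each $K_i(C_u^*(\Gamma))$.

Let $G$ be any countably infinite amenable group. Choose a right Følner sequence of pairwise disjoint sets; their sizes tend to infinity. An ultralimit of the normalized traces over these sets is a trace on $C_u^*(G)$. On the projections $1_J$, $J\subset G$, it takes every value in $[0,1]$. Hence these projections represent $\mathfrak c$ distinct classes in $K_0(C_u^*(G))$. Taking $G=\Gamma$ settles $K_0$.

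For $K_1$, write $\Gamma=G\rtimes\langle t\rangle$, where $G$ is infinite because $n\ge2$. Put $B=\ell^\infty(\Gamma)\rtimes_rG$, so that $C_u^*(\Gamma)=B\rtimes\mathbb Z$. For $J\subset G$, the projection $1_{J\langle t\rangle}\in B$ is $t$-invariant. Restriction to $\ell^2G$ is a homomorphism $B\to C_u^*(G)$ that sends it to $1_J$. So $K_0(B)$ has at least $\mathfrak c$ invariant elements. By the Pimsner–Voiculescu sequence [PV], $K_1(B\rtimes\mathbb Z)$ surjects onto the invariant subgroup of $K_0(B)$.

**Proof of (5).** Both groups coarsely embed in Hilbert space. They have finite classifying complexes of dimension $e=1$ and $e=2$, respectively. For $B=D_u$ or $D$, the spectral sequence (BC3) degenerates for degree reasons. This gives natural surjections
$$K_e(B\rtimes_r\Gamma)\to H_e(\Gamma;K_0(B)).$$
If $\iota_*$ were surjective, then $H_e(\Gamma;\ell^\infty(\Gamma,\mathbb Z))\to H_e(\Gamma;\mathbb Z^\Gamma)$ would be surjective too. Since there are no $(e+1)$-cells, every integral cellular $e$-cycle on the universal cover, with possibly infinite support, would have bounded coefficients.

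For $F_2$, the universal cover is a tree containing infinitely many disjoint lines $L_i$. For $BS(1,2)$, it is homeomorphic to the product of the trivalent tree with $\mathbb R$. Disjoint lines in that tree give infinitely many disjoint planar subcomplexes $L_i$. In both cases $\sum_i i\,[L_i]$ is a cycle with unbounded coefficients. So $\iota_*$ is not surjective, and by (2) there is no section. ∎
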